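\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ccap}{\mathsf{cap}}
\newcommand{\Stan}{S^{\mathrm{tan}}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\textbf{The Capacity of P\'olya String Models with\\ General Noise and Longer Duplications}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elishco, Farnoud, Schwartz, and Bruck found the capacity (entropy rate) of random end duplication and interspersed duplication of single bits. They left open the capacity of noisy tandem duplication, and that of longer duplications. We determine the capacity of noisy tandem duplication, for all noise parameters, as the common limit of an increasing and a decreasing sequence of explicit finite sums. The $k$th upper bound exceeds the capacity by a factor of at most $k/(k-1)$, and this factor is optimal. The formula is an instance of a theorem on local mutation rules, which covers any finite alphabet, duplications of any bounded length, substitutions, insertions, and deletions. We also find the low-noise asymptotics of the tandem capacity, and extend the exact expressions for end and interspersed duplication to any alphabet and any bounded length.
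\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{duplication} mutation copies a segment of a DNA sequence and inserts the copy, possibly with errors, next to the original or elsewhere. Repeated over time, such mutations turn a short seed into a long random string. The entropy of this string measures the diversity that the mutations create, and limits how well their outcome can be compressed.

The number of strings reachable by duplications was studied in \cite{FarSchBru16}. Its probabilistic counterpart, the entropy gained per mutation, was studied by Elishco, Farnoud, Schwartz, and Bruck \cite{EFSB} as the capacity of a \emph{P\'olya string model}. In their models a single bit $a$ is copied, and the copy is flipped with probability $\delta_a$. They found the capacity when the copy is placed at the end or at a random position. For the tandem system $\Stan_{\delta_0,\delta_1}$, in which the copy follows the original, they showed that the noiseless capacity is $0$, gave an upper bound based on the frequencies of pairs of letters, and proved $0.8689\le\ccap(\Stan_{1,1})\le0.9067$ for the seed $0$. They asked for $\ccap(\Stan_{\delta_0,\delta_1})$ for all $\delta_0,\delta_1$, for longer duplications, and for other noise models.

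Lou \emph{et al.}~\cite{Lou} then considered tandem duplications of bounded length mixed with substitutions, and bounded the entropy from above using the limiting frequencies of substrings of length $k$. They conjectured that these bounds are close to the truth, and noted that lower bounds were missing. Substring frequencies were studied further in \cite{Eli24,KorEli26}, and a reverse-complement system was shown to have entropy rate $0$ in \cite{BenSch22}. Frequencies alone cannot bound entropy from below, since even a deterministic string can have the frequencies of a random one.

The goal of this paper is to supply matching lower bounds. Our contributions are the following.
\begin{itemize}
\item For every \emph{local} model (Definition~\ref{def:local}), the capacity is the growth rate times the entropy rate of the limiting substring frequencies. The bound $U_k$ obtained from substrings of length $k$ has error $O(1/k)$. No irreducibility or positivity is assumed, and the tandem systems of \cite{Lou} are included (Theorem~\ref{th:main}).
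\item For $\Stan_{\delta_0,\delta_1}$ the frequencies obey a one-line recursion, and for every seed
\[ \Big(1-\frac1k\Big)U_k\le\ccap(\Stan_{\delta_0,\delta_1})\le U_k \]
(Theorem~\ref{th:tan}). The factor is optimal for each $k$ (Corollary~\ref{cor:sharp}). For each fixed channel with $\delta_0,\delta_1>0$ and $\delta_0+\delta_1<\frac12$, the error has order exactly $1/k$ (Theorem~\ref{th:rate}).
\item We find the first two terms of the capacity at low noise (Theorem~\ref{th:low}). The upper bound of \cite{EFSB}, which is $U_2$, turns out to be asymptotically twice the capacity as $\delta_0=\delta_1\to0$.
\item The exact expressions of \cite{EFSB} for end and interspersed duplication extend to any alphabet, any memoryless channel, and any bounded length distribution (Theorem~\ref{th:end}).
\end{itemize}
Our formula for the tandem capacity is a limit with explicit error bounds. We do not obtain a closed form.

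The main tool is an entropy balance. The entropy gained in a step equals the randomness spent on the mutation, minus the uncertainty about the mutation once its outcome is seen. The latter can be bounded by a guess based on short substrings. This is in the spirit of Holley's free-energy method for spin systems \cite{Hol71}. Converging entropy bounds are known in two related settings: functions of Markov chains \cite{Bir62}, and random substitutions, where all letters are rewritten simultaneously \cite{GMRS}.

Section~\ref{sec:prelim} gives the definitions. Section~\ref{sec:local} treats local models, and Section~\ref{sec:tan} specializes to tandem duplication. Section~\ref{sec:end} treats end and interspersed duplication. Section~\ref{sec:conc} lists the remaining questions.

\section{Preliminaries}\label{sec:prelim}

Let $\Sigma$ be a finite alphabet, let $\varepsilon$ be the empty string, and let $[n]\eqdef\{1,\dots,n\}$. Logarithms are to base $2$, and $H_2$ is the binary entropy function. If $S(n)$ is the random string obtained from a seed by $n$ mutations, the capacity is
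\[ \ccap(S)\eqdef\limsup_{n\to\infty}\frac1nH(S(n)). \]

For a shift-invariant law $\rho$ on $\Sigma^{\Z}$, we write $\rho(u)$ for the probability that the string $u$ occurs at a given position. For $f:\Sigma^k\to\mathbb R$ we write $\rho(f)\eqdef\sum_u\rho(u)f(u)$. Given a non-empty string $w$, let $\phi_w$ be the law of a uniformly random shift of $\cdots www\cdots$. Thus $\phi_w(u)$ is the cyclic frequency of $u$ in $w$.

\begin{definition}\label{def:local}
A \emph{local model} has finitely many mutation types $\tau$. Each has a probability $q_\tau>0$, lengths $\alpha_\tau,\beta_\tau\ge1$, and a channel $K_\tau(u,v)$ from $\Sigma^{\alpha_\tau}$ to $\Sigma^{\beta_\tau}$. The \emph{growth rate}
\[ \lambda\eqdef\sum_\tau q_\tau(\beta_\tau-\alpha_\tau) \]
is required to be positive. Put $A\eqdef\max\alpha_\tau$ and $B\eqdef\max\beta_\tau$. The seed is any circular string of length at least $A$. In each step we draw a type $\tau$ and a uniform position, read the substring $u$ of length $\alpha_\tau$ starting there, and replace it by $v$ with probability $K_\tau(u,v)$. A step that would leave fewer than $A$ letters is void.
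\end{definition}

\begin{example}
Tandem duplication of length $\ell$ is a type with $(\alpha,\beta)=(\ell,2\ell)$, where $K(u,uu')$ is the probability that the copy of $u$ is $u'$. This channel is arbitrary, so palindromic and reverse-complement duplications are allowed. A substitution has $(\alpha,\beta)=(1,1)$. Inserting or deleting $\ell$ letters after a retained letter has $(\alpha,\beta)=(1,\ell+1)$ or $(\ell+1,1)$.
\end{example}

Circular strings are the convention of \cite{Lou}. When $A=1$, as in \cite{EFSB}, circular and linear strings give the same model. Let $R(n)$ be $S(n)$ read from a uniformly random starting point. Each of the two strings is a rotation of the other, so however the origin of $S(n)$ is maintained,
\begin{equation}\label{eq:rot}
H(R(n))=H(S(n))+O(\log n).
\end{equation}

Let $N_n\eqdef|S(n)|$. Void steps only suppress negative increments of $N_n$, so Hoeffding's inequality gives the first of the estimates
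\begin{equation}\label{eq:len}
\Pr(N_n\le\lambda n/2)=e^{-\Omega(n)},\qquad \E|N_n-\lambda n|=O(\sqrt n).
\end{equation}
A void step requires $N_n<2A$. Hence the expected number of void steps is finite, and the second estimate follows.

\section{Local Mutations}\label{sec:local}

Throughout this section we fix a local model and its seed. We first show that the expected substring frequencies converge. We then bound the capacity from both sides in terms of their limit, and show that the bounds meet.

\subsection{The Limiting Frequencies}

Fix $k\ge1$ and a type $\tau$. When $u$ is replaced by $v$ in a long string, exactly $k+\beta_\tau-1$ windows of length $k$ meet $v$. Say that the $i$th of them has $r_i$ letters to the left of $v$, $j_i$ letters of $v$, and $r_i'$ letters to the right of $v$. Each letter of $v$ lies in $k$ windows, so $\sum_ij_i=k\beta_\tau$, and
\begin{equation}\label{eq:count}
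\sum_i(\alpha_\tau-j_i)=\alpha_\tau(\beta_\tau-1)-k(\beta_\tau-\alpha_\tau).
\end{equation}
Given a shift-invariant law $\rho$, draw $xuy$ from $\rho$ with $|x|=r_i$, $|u|=\alpha_\tau$, $|y|=r_i'$, and draw $v$ from $K_\tau(u,\cdot)$. Let $\rho^{\tau,i}$ be the law of the $i$th window, which is a substring of $xvy$. For $f:\Sigma^k\to\mathbb R$ define
\[ G(\rho,f)\eqdef\sum_\tau q_\tau\sum_{i=1}^{k+\beta_\tau-1}\big(\rho^{\tau,i}(f)-\rho(f)\big). \]

In \cite{Lou,Eli24} the frequencies of substrings of length $k$ obey a closed system of equations. Here they may depend on longer substrings. We therefore trace a window backward in time, as in the duality method for particle systems \cite{Lig85}.

\begin{lemma}\label{lem:freq}
Let $\mu_n\eqdef\E\phi_{S(n)}$. There is a shift-invariant law $\mu$ such that $\mu_n(w)\to\mu(w)$ for every string $w$. Moreover, $G(\mu,f)=0$ for all $k$ and all $f:\Sigma^k\to\mathbb R$.
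\end{lemma}
\begin{IEEEproof}
By linearity it suffices to consider $f:\Sigma^k\to\{0,1\}$. Implied constants below depend only on the model and the seed.

Suppose that $S(n)=w$ has length $N\ge k+2A$. A mutation of type $\tau$ removes $k+\alpha_\tau-1$ windows, each of law $\phi_w$, and creates windows of laws $\phi_w^{\tau,i}$. The expected change in the frequency $\phi_w(f)$ is therefore
\[ \frac{1}{N+\beta_\tau-\alpha_\tau}\sum_i\big(\phi_w^{\tau,i}(f)-\phi_w(f)\big). \]
Averaged over $\tau$, this is $G(\phi_w,f)/N+O(k^2/N^2)$. Since $G(\phi_w,f)=O(k)$, the same estimate holds trivially if $N<k+2A$. By \eqref{eq:len},
\begin{equation}\label{eq:step}
\mu_{n+1}(f)=\mu_n(f)+\frac{G(\mu_n,f)}{\lambda n}+O(k^2n^{-3/2}).
\end{equation}

Define a continuous-time Markov chain $F_t$ on the countable set of all functions $f:\Sigma^k\to\{0,1\}$, $k\ge1$. We call $k$ the arity of $f$. For each pair $(\tau,i)$, at rate $q_\tau$, draw a random map $\psi$ with independent values $\psi(u)\sim K_\tau(u,\cdot)$, and replace $f$ by the function
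\[ xuy\longmapsto f\big(\text{the $i$th window of }x\psi(u)y\big), \]
of arity $k-j_i+\alpha_\tau$. The generator of this chain sends the observable $f\mapsto\rho(f)$ to $f\mapsto G(\rho,f)$.

The arity makes bounded jumps at rate $O(k)$, so the chain does not explode. By \eqref{eq:count} the arity has drift $-\lambda k+O(1)$. Its square thus has drift $-2\lambda k^2+O(k)\le-\lambda k^2+O(1)$. Starting from arity $k$, the second moment of the arity is consequently $O(k^2)$, uniformly in $t$.

This has two consequences. First, the laws of $F_t$ are tight, since there are finitely many states of each arity. The transition probabilities of a continuous-time chain on a countable set always converge as $t\to\infty$ \cite[Part II, \S10]{Chu67}. Hence the law of $F_t$ converges in total variation, and $\E_f\rho(F_t)$ converges for every $\rho$. Second, $t\mapsto\E_f\rho(F_t)$ has second derivative $O(k^2)$, so \eqref{eq:step} may be written as
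\[ \mu_{n+1}(f)=\E_f\,\mu_n(F_{1/(\lambda n)})+O(k^2n^{-3/2}). \]
Iterating this relation, using the Markov property and the second-moment bound, gives for $n>m\ge1$,
\[ \mu_n(f)=\E_f\,\mu_m(F_t)+O(k^2m^{-1/2}),\qquad t=\sum_{j=m}^{n-1}\frac1{\lambda j}. \]
For fixed $m$ the first term on the right converges as $n\to\infty$. The upper and lower limits of $\mu_n(f)$ thus differ by $O(k^2m^{-1/2})$ for every $m$, so they are equal.

Finally, $G(\mu_n,f)\to G(\mu,f)$. If this limit were non-zero, \eqref{eq:step} would make $\mu_n(f)$ unbounded.
\end{IEEEproof}

\subsection{The Upper and Lower Bounds}

Define
\begin{equation}\label{eq:U}
H^{(k)}\eqdef-\sum_{w\in\Sigma^k}\mu(w)\log\mu(w),\qquad U_k\eqdef H^{(k)}-H^{(k-1)}.
\end{equation}
The sequence $U_k$ is non-increasing, is at most $\log|\Sigma|$, and converges to the entropy rate $h(\mu)$. In particular,
\begin{equation}\label{eq:concave}
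H^{(k+d)}-H^{(k)}\le d\,U_k\qquad\text{for every integer }d\ge-k.
\end{equation}
For $r,r'\ge0$ define
\begin{equation}\label{eq:L}
L^\tau_{r,r'}\eqdef\sum_{x\in\Sigma^r,\,y\in\Sigma^{r'}}\ \sum_{u,v}\mu(xuy)K_\tau(u,v)\log\frac{\mu(xuy)}{\mu(xvy)},\qquad L_{r,r'}\eqdef\sum_\tau q_\tau L^\tau_{r,r'}.
\end{equation}
By Lemma~\ref{lem:freq}, the restriction of $\mu$ to $\Sigma^k$ is a convex combination, with positive weights, of the laws $\mu^{\tau,i}$. Hence $\mu(xvy)>0$ whenever $\mu(xuy)K_\tau(u,v)>0$, and \eqref{eq:L} is finite. By the log-sum inequality, $L^\tau_{r,r'}$ is non-decreasing in $r$ and in $r'$. Also,
\begin{equation}\label{eq:Lpos}
L^\tau_{r,r'}\ge L^\tau_{0,0}\ge-H^{(\alpha_\tau)}\ge-\alpha_\tau\log|\Sigma|.
\end{equation}

The upper bound is the frequency bound of \cite{Lou}, for which we give a short proof in our setting.

\begin{lemma}\label{lem:upper}
For every $k\ge1$, $\limsup_n\frac1nH(S(n))\le\lambda U_k$.
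\end{lemma}
\begin{IEEEproof}
Let $Q$ be any strictly positive conditional law of a letter given the $k-1$ letters before it. Encode the length and the first $k-1$ letters of $S(n)$ directly, and the other letters using $Q$. This gives
\[ H(S(n))\le O(\log n)+\E\big[N_n\,\phi_{S(n)}(-\log Q)\big]. \]
By \eqref{eq:len} and Lemma~\ref{lem:freq}, the right side is $\lambda n\,\mu(-\log Q)+o(n)$. The infimum of $\mu(-\log Q)$ over $Q$ is $U_k$.
\end{IEEEproof}

The next lemma is the key step.

\begin{lemma}\label{lem:lower}
For all $r,r'\ge0$, $\liminf_n\frac1nH(S(n))\ge L_{r,r'}$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:rot} it suffices to show that $\Delta_n\eqdef H(R(n+1))-H(R(n))$ satisfies $\liminf\Delta_n\ge L_{r,r'}$. We may assume that $N_n\ge r+r'+2A$. Indeed, the opposite event is exponentially unlikely, and on it we may replace $R(n)$ by a constant string of that length. All lengths are $O(n)$, so by Fano's inequality this changes $\Delta_n$ by $o(1)$. It also changes the expected frequencies by $o(1)$.

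As $R(n)$ is uniformly rotated, the step can be performed as follows. Draw $\tau$, write $R(n)=uz$, draw $v$, and rotate $vz$ so that $v$ starts at a uniform position $I\in[N_{n+1}]$. The tuples $(R(n),\tau,v,I)$ and $(R(n+1),\tau,u,I)$ determine each other. Equating their entropies gives
\begin{equation}\label{eq:balance}
\Delta_n=H(\tau)-\E\log K_\tau(u,v)+\E\log N_{n+1}-H(\tau,u,I\mid R(n+1)).
\end{equation}

We bound the last term by guessing the mutation from its outcome. Fix $\eta>0$, and for $|x|=r$, $|y|=r'$, put
\[ g_\tau(u,xvy)\eqdef\eta+\frac{\mu(xuy)K_\tau(u,v)}{\mu(xvy)}, \]
with $0/0=0$. Let $W_{\tau,i}(w)$ be the cyclic substring of $w$ of length $r+\beta_\tau+r'$ that starts at position $i-r$. Then
\[ Q(\tau,u,i\mid w)\eqdef\frac{q_\tau\,g_\tau(u,W_{\tau,i}(w))}{|w|\,Z(w)},\qquad Z(w)\eqdef\sum_\tau q_\tau\sum_u\phi_w\big(g_\tau(u,\cdot)\big), \]
is a conditional probability distribution. Conditional entropy is at most cross entropy, so by Jensen's inequality,
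\[ H(\tau,u,I\mid R(n+1))\le H(\tau)-\E\log g_\tau(u,xvy)+\E\log N_{n+1}+\log\E Z(R(n+1)), \]
where now $x$ and $y$ are the cyclic neighbors of $u$ in $R(n)$. Substituting in \eqref{eq:balance},
\[ \Delta_n\ge\E\log\frac{g_\tau(u,xvy)}{K_\tau(u,v)}-\log\E Z(R(n+1)). \]
By Lemma~\ref{lem:freq}, the law of $(\tau,x,u,v,y)$ converges to $q_\tau\mu(xuy)K_\tau(u,v)$. Hence the first term has a limit, which is at least $L_{r,r'}$. By the same lemma, $\E Z(R(n+1))\to1+O(\eta)$. Letting $\eta\to0$ completes the proof.
\end{IEEEproof}

\subsection{The Capacity}

It remains to see that the equation $G(\mu,\cdot)=0$ forces the two bounds together.

\begin{theorem}\label{th:main}
For every local model and every seed, $\frac1nH(S(n))$ converges, and
\[ \ccap(S)=\lambda\,h(\mu)=\lim_{r\to\infty}L_{r,r}. \]
More precisely, for every $k\ge1$,
\[ L_{k-1,k-1}\le\ccap(S)\le\lambda U_k\le L_{k-1,k-1}+\frac{B(B-1)\log|\Sigma|}{k}. \]
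\end{theorem}
\begin{IEEEproof}
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, only the last inequality needs proof. Abbreviate $L^\tau=L^\tau_{k-1,k-1}$ and $L=L_{k-1,k-1}$. For $w\in\Sigma^k$ let $f(w)=-\log\mu(w)$ if $\mu(w)>0$. The other values of $f$ are immaterial, since no $\mu^{\tau,i}$ gives them weight.

The $i$th window is a substring of $xvy$, so its $\mu$-probability is at least $\mu(xvy)$. The string $xuy$ has length $k-j_i+\alpha_\tau$, and $r_i,r_i'\le k-1$. Hence, using \eqref{eq:concave},
\[ \mu^{\tau,i}(f)-\mu(f)\le L^\tau_{r_i,r_i'}+H^{(k-j_i+\alpha_\tau)}-H^{(k)}\le L^\tau+(\alpha_\tau-j_i)U_k. \]
Summing, and using \eqref{eq:count}, we get
\[ 0=G(\mu,f)\le k(L-\lambda U_k)+\sum_\tau q_\tau(\beta_\tau-1)(L^\tau+\alpha_\tau U_k). \]
By \eqref{eq:Lpos}, the last sum is at most $(B-1)\big(L+\sum_\tau q_\tau\alpha_\tau\log|\Sigma|\big)$. The two lemmas give $L\le\lambda\log|\Sigma|$, and $\lambda+\sum_\tau q_\tau\alpha_\tau\le B$. The claim follows.
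\end{IEEEproof}

For tandem duplications mixed with substitutions, $G(\mu,\cdot)=0$ is the linear system of \cite{Lou}. When its solution is unique, the upper bound of \cite{Lou} is $U_k$ bits per letter. Theorem~\ref{th:main} shows that this bound is tight up to $O(1/k)$.

\section{Tandem Duplication}\label{sec:tan}

We now let $\Sigma=\{0,1\}$, $\bar a\eqdef1-a$, and $S=\Stan_{\delta_0,\delta_1}$. This local model has $\lambda=1$ and a single type, which replaces $a$ by $ab$ with probability
\[ P(a,b)\eqdef\theta\,\mathbf 1_{a=b}+\delta_{\bar b},\qquad\theta\eqdef1-\delta_0-\delta_1. \]
The case $\delta_0=\delta_1=0$ was settled in \cite{EFSB}, so we assume $\delta_0+\delta_1>0$. The stationary law of $P$ is then $\pi_b\eqdef\delta_{\bar b}/(\delta_0+\delta_1)$. We write $w^{(i)}$ for $w$ with its $i$th letter deleted.

\subsection{The Noisy Channel: $\delta_0+\delta_1>0$}

\begin{theorem}\label{th:tan}
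For every seed, the law $\mu$ is given by $\mu(\varepsilon)=1$ and
\begin{equation}\label{eq:rec}
(k-\theta)\,\mu(w)=\delta_{\bar w_1}\,\mu(w^{(1)})+\sum_{i=2}^kP(w_{i-1},w_i)\,\mu(w^{(i)}),\qquad w\in\Sigma^k.
\end{equation}
The capacity is
\[ \ccap(\Stan_{\delta_0,\delta_1})=\lim_{k\to\infty}U_k=\lim_{r\to\infty}\sum_{x,y\in\Sigma^r}\ \sum_{a,b\in\Sigma}\mu(xay)P(a,b)\log\frac{\mu(xay)}{\mu(xaby)}, \]
where the first sequence is non-increasing and the second is non-decreasing. For every $k\ge1$,
\begin{equation}\label{eq:mult}
\Big(1-\frac1k\Big)U_k\le\ccap(\Stan_{\delta_0,\delta_1})\le U_k.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Of the $k+1$ windows that meet $ab$, the one ending at $a$ has law $\mu$. Thus $G(\mu,\cdot)=0$ reads
\begin{equation}\label{eq:stat}
k\,\mu(w)=\sum_aP(a,w_1)\,\mu(aw^{(1)})+\sum_{i=2}^kP(w_{i-1},w_i)\,\mu(w^{(i)}).
\end{equation}
The first sum equals $\theta\mu(w)+\delta_{\bar w_1}\mu(w^{(1)})$. This proves \eqref{eq:rec}, which determines $\mu$ because $\theta<1$. The two limits are those of Theorem~\ref{th:main}.

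For \eqref{eq:mult}, multiply \eqref{eq:stat} by $-\log\mu(w)$ and sum over the $w$ with $\mu(w)>0$. The term with index $i\ge2$ contributes $L_{i-2,k-i}+H^{(k-1)}$. Since $\mu(w)\ge\mu(aw)$, the first sum contributes at most $L_{0,k-1}+H^{(k)}$. Each $L_{r,r'}$ is at most $\ccap(S)$, so
\[ kH^{(k)}\le k\,\ccap(S)+H^{(k)}+(k-1)H^{(k-1)}. \]
This is the inequality $(k-1)U_k\le k\,\ccap(S)$.
\end{IEEEproof}

\begin{example}
For $k=2$ we get $\mu(01)=\mu(10)=2\pi_0\delta_0/(1+\delta_0+\delta_1)$, and $U_2$ is the general upper bound of \cite{EFSB}. By \eqref{eq:mult}, that bound is always within a factor of $2$ of the capacity. For $\delta_0=\delta_1=1$, strings of length at most $6$ give $L_{2,2}=0.8950\ldots$ and $U_6=0.9044\ldots$. Hence, for every seed,
\[ 0.8950\le\ccap(\Stan_{1,1})\le0.9045. \]
\end{example}

Recursion \eqref{eq:rec} is also a sampling procedure, resembling the insertion construction of Holroyd and Liggett \cite{HolLig16}. Take a sample of length $k-1$. With probability $(1-\theta)/(k-\theta)$ prepend a letter drawn from $\pi$, and otherwise apply one tandem duplication. The result is a sample of length $k$.

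This makes the capacity efficiently computable, although $U_k$ has $2^k$ terms. For $w\in\Sigma^k$, the quantity $W(w)\eqdef\mu(w)\prod_{j=1}^k(j-\theta)$ is a weighted sum over the orders in which the letters of $w$ can be inserted. Let $V(w)$ be the same sum when $w_1$ is present from the start. Splitting at the first inserted letter gives
\[ W(w)=\sum_{\substack{w=uv\\ v\ne\varepsilon}}\binom{k-1}{|u|}\delta_{\bar v_1}W(u)V(v),\qquad
V(w)=\sum_{\substack{w=uv\\ u,v\ne\varepsilon}}\binom{k-2}{|u|-1}P(u_1,v_1)V(u)V(v), \]
with $W(\varepsilon)=V(0)=V(1)=1$. So $\mu(w)$ takes $O(k^3)$ arithmetic operations. Now $U_k$ is the mean of $H_2(\mu(x0)/\mu(x))$ over samples $x$ of length $k-1$. Taking $k=O(1/\eta)$ and $O(\eta^{-2})$ samples, we obtain the capacity within $\eta$, with probability $0.99$, in $O(\eta^{-5})$ operations.

\subsection{The Low-Noise Channel: $\delta_0,\delta_1\to0$}

For the rest of the section assume $\delta_0,\delta_1>0$ and $\theta\ge0$. We describe $\mu$ by a random tree. The construction is a two-sided version of the history permutation of \cite{EFSB}, and uses the classical link between random trees and records \cite{Dev88}.

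Give the positions $i\in\Z$ independent labels $T_i$, uniform on $[0,1]$. The \emph{parent} of $i$ is the nearest position to its left with a smaller label. The descendants of $i$, including $i$, form the interval $[i,i+J_i-1]$, where $J_i\eqdef\min\{j\ge1:T_{i+j}<T_i\}$. Note that $\Pr(J_i\ge j)=1/j$.

Independently, declare each position \emph{fresh} with probability $1-\theta$. A fresh position $i$ receives an independent letter $X_i\sim\pi$, and any other position receives the letter of its parent. Almost surely every position has a fresh ancestor, so $X$ is well defined and stationary. Given the labels, each letter has law $\pi$, and arises from the letter of its parent through the channel $P$.

\begin{lemma}\label{lem:tree}
The process $X$ has law $\mu$.
\end{lemma}
\begin{IEEEproof}
Condition on the position $I$ and the value $t$ of the largest label in $[k]$. Delete from $\Z$ all positions whose label is at least $t$. The survivors keep their parents, and their labels are independent and uniform on $[0,t]$. Their letters therefore form a copy of $X$, of which $k-1$ consecutive letters lie in $[k]$. The parent of $I$ is the nearest survivor to its left, which is $I-1$ if $I\ge2$. Since $I$ is uniform, the law of $X$ satisfies \eqref{eq:stat}. That equation determines $\mu$.
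\end{IEEEproof}

Put $\gamma\eqdef\pi_0\delta_0=\pi_1\delta_1=\delta_0\delta_1/(\delta_0+\delta_1)$. The limits below hold as $(\delta_0,\delta_1)\to(0,0)$, with no restriction on $\delta_0/\delta_1$.

\begin{lemma}\label{lem:runs}
For fixed $j\ge1$ and $c\in\Sigma$,
\[ \mu(\bar c\,c^j\,\bar c)=\frac{\gamma}{j(j+1)}+o(\gamma),\qquad\mu(\bar c\,c^j)=\mu(c^j\,\bar c)=\Big(1+\frac1j\Big)\gamma+o(\gamma). \]
\end{lemma}
\begin{IEEEproof}
We have $\mu(01)=\mu(10)=2\gamma/(2-\theta)$, so every non-constant string has probability at most $2\gamma$. Let $m_j\eqdef\mu(\bar c\,c^j\,\bar c)$. Then \eqref{eq:rec} gives
\[ (3-\theta)m_1=\delta_{\bar c}\,\mu(\bar c\bar c)+o(\gamma)=\gamma+o(\gamma),\qquad (j+2-\theta)m_j=(j-1)m_{j-1}+o(\gamma)\quad(j\ge2). \]
As $\theta\to1$, the first claim follows by induction. For the second, $\mu(\bar c\,c^j)=\mu(\bar cc)-\sum_{i<j}m_i$, and both $\mu(\bar c\,c^j)$ and $\mu(c^j\bar c)$ equal $\mu(c^j)-\mu(c^{j+1})$.
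\end{IEEEproof}

\begin{theorem}\label{th:low}
Let $\kappa\eqdef\sum_{j\ge1}\frac{\log(j(j+1))}{j(j+1)}\approx2.95$. If $\delta_0,\delta_1>0$ and $\delta_0+\delta_1\le1$, then
\[ \ccap(\Stan_{\delta_0,\delta_1})\le\pi_0H_2(\delta_0)+\pi_1H_2(\delta_1)+2\kappa\gamma. \]
The two sides differ by $o(\gamma)$ as $\delta_0,\delta_1\to0$. In particular,
\[ \ccap(\Stan_{\delta,\delta})=\delta\log\frac1\delta+(\kappa+\log e)\,\delta+o(\delta). \]
\end{theorem}
\begin{IEEEproof}
Write $h_P\eqdef\pi_0H_2(\delta_0)+\pi_1H_2(\delta_1)$. For the upper bound we encode $X_1\cdots X_n$. Call $i\in[n]$ a \emph{root} if its parent is not in $[n]$. Call any other position a \emph{mutant} if its letter differs from that of its parent. The roots are the left-to-right minima of the labels, so listing them with their letters costs $O(\log^2n)$ bits on average.

We then scan the other positions from left to right. At position $i$ we record whether it is a mutant, and if so we record $J_i$. The descendants in $[n]$ of all earlier roots and mutants are known at this point. So is the letter $a$ of the parent of $i$, since it is the letter of the nearest proper ancestor that is a root or a mutant. We may therefore encode the mutant flag using probability $\delta_a$, and the value $J_i=j$ using probability $1/(j(j+1))$. A letter differs from that of its parent with probability $2\gamma$, independently of the labels. Thus each position costs at most $h_P+2\gamma\kappa$ on average. This bounds $h(\mu)=\ccap(S)$.

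For the lower bound fix $r\ge2$, and let $\nu(xaby)\eqdef\mu(xay)P(a,b)$ for $x,y\in\Sigma^r$. Then $L_{r,r}=h_P+D(\nu\|\mu)$, where the divergence is between laws on $\Sigma^{2r+2}$. Let
\[ \Phi(p,p')\eqdef p\log(p/p')-(p-p')\log e\ge0. \]
By the log-sum inequality, $D(\nu\|\mu)\ge\sum_E\Phi(\nu(E),\mu(E))$ for any family of disjoint events $E$. For each $c\in\Sigma$ we use the following events, on all of which $b=c$. Their probabilities follow from Lemma~\ref{lem:runs}.
\[
\begin{array}{l|c|c}
\text{Event }E&\lim\nu(E)/\gamma&\lim\mu(E)/\gamma\\\hline
\text{$b$ is a run of length $1$}&1&1/2\\
\text{$b$ begins a run of length at least $2$}&0&3/2\\
\text{$b$ is a non-initial letter of a run of length $j$}\quad(2\le j\le r)&1/j&(j-1)/(j(j+1))
\end{array}
\]
Since $\Phi$ is homogeneous, and continuous for $p'>0$,
\[ \liminf\frac{\ccap(S)-h_P}{2\gamma}\ge\Big(1-\frac{\log e}2\Big)+\frac{3\log e}2+\sum_{j=2}^r\Big(\frac1j\log\frac{j+1}{j-1}-\frac{2\log e}{j(j+1)}\Big). \]
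As $r\to\infty$ the multiples of $\log e$ cancel. What remains is $1+\sum_{j\ge2}\frac1j\log\frac{j+1}{j-1}$, which equals $\kappa$ by summation by parts.
\end{IEEEproof}

\begin{corollary}\label{cor:sharp}
For every $k\ge2$, $\ccap(\Stan_{\delta,\delta})/U_k\to1-1/k$ as $\delta\to0$. Hence the factor in \eqref{eq:mult} cannot be improved.
\end{corollary}
\begin{IEEEproof}
Here $\gamma=\delta/2$, and $U_k=\sum_{x\in\Sigma^{k-1}}\mu(x)H_2(\mu(x0)/\mu(x))$. The non-constant strings $x$ contribute $O(\delta)$. By Lemma~\ref{lem:runs}, each of the two constant strings contributes $(\frac k{k-1}+o(1))\gamma\log\frac1\delta$. Now apply Theorem~\ref{th:low}.
\end{IEEEproof}

\subsection{The Rate of Convergence: $\delta_0+\delta_1<\frac12$}

Corollary~\ref{cor:sharp} lets the channel vary. For a fixed channel one might still hope that $U_k$ converges exponentially fast, as it does for functions of positive Markov chains \cite{Bir62}. This is not so. The obstacle is a power-law correlation, of the kind computed for a related model in \cite{MAL05}.

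\begin{theorem}\label{th:rate}
Fix $\delta_0,\delta_1>0$ with $\delta_0+\delta_1<\frac12$. Then $U_k-\ccap(\Stan_{\delta_0,\delta_1})=\Theta(1/k)$.
\end{theorem}
\begin{IEEEproof}
The upper bound is \eqref{eq:mult}. For the lower bound, write $X_i^j\eqdef X_i\cdots X_j$ and $Z\eqdef X_{-2m+1}^{-m}$. We show that $Z$ carries a fixed amount of information on $X_1^m$, but little on $X_1^k$ when $m/k$ is large.

Let $\xi(a)\eqdef\mathbf 1_{a=0}-\pi_0$, so that $P\xi=\theta\xi$, and let $C(d)\eqdef\E[\xi(X_0)\xi(X_d)]$. Testing \eqref{eq:stat} against $\xi(w_1)\xi(w_{d+1})$, with $k=d+1$, gives
\[ (d+1-\theta)C(d)=(d-1+\theta)C(d-1). \]
Since $C(0)=\pi_0\pi_1>0$, we have $C(d)=\Theta(d^{2\theta-2})$.

Next, let $Y_j$ be the sum of $\xi$ over the sample of length $j$ in the sampling procedure above. Its conditional mean given the earlier samples is $Y_{j-1}\,j/(j-\theta)$. Dividing $Y_j$ by $\prod_{i\le j}i/(i-\theta)=\Theta(j^\theta)$ yields a martingale with increments $O(j^{-\theta})$. These are square-summable because $\theta>\frac12$, so Azuma's inequality gives $\E Y_m^4=O(m^{4\theta})$.

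Let $Y$ and $Y'$ be the sums of $m^{-\theta}\xi$ over $Z$ and over $X_1^m$. They have mean zero and bounded fourth moments, and $\E[YY']=\Theta(1)$. If $\Delta$ is the $\ell_1$ distance between their joint law and the product of their laws, the Cauchy--Schwarz inequality gives
\[ (\E[YY'])^2\le\Delta\,\big(\E[Y^2Y'^2]+\E Y^2\,\E Y'^2\big)=O(\Delta). \]
By Pinsker's inequality there is thus a constant $c_0>0$ with
\begin{equation}\label{eq:far}
I(Z;X_1^m)\ge c_0\qquad\text{for all }m\ge1.
\end{equation}

Now let $m=Mk$, for an integer $M\ge2$. Let $\mathcal G$ consist of the labels, the freshness marks, and the fresh letters in $(-m,k]$. It is independent of $Z$. Let $D$ count the left-to-right minima of $(-m,k]$ from which a descending path with no fresh position leads into $[k]$. Given $\mathcal G$, the letters at these $D$ positions determine $X_1^k$. Hence
\[ I(Z;X_1^k)\le H(X_1^k\mid\mathcal G)\le\E D. \]

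The expected number of left-to-right minima lying in $[k]$ is $\sum_{i=1}^k1/(m+i)\le1/M$. Of those in $(-m,0]$, only the last can have descendants in $[k]$. Any path from it into $[k]$ contains every position $p\in(-m,0]$ with $T_p=\min\{T_p,\dots,T_k\}$. These record events are independent, with probabilities $1/(k-p+1)$. Therefore
\[ \E D\le\frac1M+\prod_{d=k+1}^{k+m}\Big(1-\frac{1-\theta}d\Big)\le\frac1M+\Big(\frac2M\Big)^{1-\theta}. \]
Fix $M$ so that the right side is at most $c_0/2$. By \eqref{eq:far},
\[ \frac{c_0}2\le I(Z;X_{k+1}^m\mid X_1^k)=\sum_{j=k+1}^m\big(U_j-H(X_j\mid X_1^{j-1},Z)\big)\le Mk\,\big(U_k-h(\mu)\big), \]
since conditioning $X_j$ on part of its past leaves entropy at least $h(\mu)$. This proves the claim.
\end{IEEEproof}

\section{End and Interspersed Duplication}\label{sec:end}

These two rules are not local, but they admit a direct argument. Let $\Sigma$ be any finite alphabet and $P$ any channel on $\Sigma$. Fix a bounded distribution of lengths $\ell\ge1$ with mean $\lambda$, and a seed at least as long as the largest length. In each step we draw $\ell$ and a uniformly located cyclic substring of that length, and pass its letters independently through $P$. The copy is appended (end duplication) or inserted into a uniformly chosen gap (interspersed duplication).

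Let $f_n^k$ be the row vector $(\phi_{S(n)}(w))_{w\in\Sigma^k}$. For noiseless interspersed duplication, the next lemma is due to Lou \emph{et al.}~\cite{Lou}.

\begin{lemma}\label{lem:iid}
Under either rule there is a random probability vector $p$, with $pP=p$, such that $f_n^k\to p^{\otimes k}$ almost surely for every $k$.
\end{lemma}
\begin{IEEEproof}
All estimates below hold almost surely. We use $|S(n)|=\lambda n+o(n)$ and the strong law for bounded martingale differences.

Let $k=1$, and let $\Pi$ be the Ces\`aro limit of the powers of $P$. A copy of length $\ell$ has expected letter counts $\ell f_n^1P$. As $P\Pi=\Pi P=\Pi$, the sequence $f_n^1\Pi$ is a bounded martingale, and its limit $p$ satisfies $pP=p$. The strong law gives $f_n^1=\frac1n\sum_{m<n}f_m^1P+o(1)$. Thus $z_n\eqdef\frac1n\sum_{m<n}f_m^1(I-\Pi)$ satisfies
\[ f_n^1(I-\Pi)=z_nP+o(1),\qquad z_{n+1}=z_n+\frac{z_n(P-I)+o(1)}{n+1}. \]
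On the row space of $I-\Pi$ all eigenvalues of $P-I$ have negative real part. In a suitable norm, therefore, $\|z_{n+1}\|\le(1-c/n)\|z_n\|+o(1/n)$ with $c>0$. Hence $z_n\to0$ and $f_n^1\to p$.

Let $k\ge2$, and assume the claim for smaller lengths. Put $\sigma\eqdef\E\max\{\ell-k+1,0\}$, and note that $\sigma<\lambda$. On average a copy contains $\sigma$ windows of length $k$, each of conditional law $f_n^kP^{\otimes k}$.

Under interspersed duplication, a step also destroys $k-1$ windows of law $f_n^k+o(1)$, and creates on average $\lambda+k-1-\sigma$ further windows. Each of the latter consists of a substring of the copy and a conditionally independent substring of $S(n)$, both shorter than $k$. By induction its conditional law tends to $p^{\otimes k}$.

Under end duplication, on average $\lambda-\sigma$ windows begin in a given copy and extend beyond it. Each consists of pieces, shorter than $k$, of at most $k$ consecutive copies. The frequencies change by $O(1/n)$ in $k$ steps. By induction, the law of such a window, given the steps before the first of these copies, tends to $p^{\otimes k}$. The strong law applies to these windows after the steps are split into residue classes modulo $k$.

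Put $y_n\eqdef f_n^k-p^{\otimes k}$ and $Y_n\eqdef\sum_{m<n}y_m$. Counting windows gives, in both cases,
\[ \lambda n\,y_n=Y_n\big(\sigma P^{\otimes k}-dI\big)+o(n), \]
with $d=k-1$ for interspersed duplication and $d=0$ for end duplication. Thus, for large $n$,
\[ \|Y_{n+1}\|_1\le\Big(1+\frac{\sigma-d}{\lambda n}\Big)\|Y_n\|_1+o(1). \]
As $(\sigma-d)/\lambda<1$, it follows that $Y_n=o(n)$, and hence $y_n\to0$.
\end{IEEEproof}

\begin{theorem}\label{th:end}
Under either rule, $\ccap(S)=\lambda\,\E H(p)$, where $p$ is the limiting vector of letter frequencies. In particular, if $P$ has a unique stationary law $\pi$, then both rules have capacity $\lambda H(\pi)$ for every seed.
\end{theorem}
\begin{IEEEproof}
Describing $S(n)$ by its letter counts, and by its index among the strings with those counts, gives
\[ H(S(n))\le O(\log n)+\E\big[|S(n)|\,H(f_n^1)\big]=\lambda n\,\E H(p)+o(n). \]
For the lower bound, condition on the lengths $\ell_1,\dots,\ell_n$ and on the insertion gaps. Then $S(n)$ and the sequence of copies determine each other. By the chain rule,
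\[ H(S(n))\ge\sum_{m=0}^{n-1}\E H\big(f_m^{\ell_{m+1}}P^{\otimes\ell_{m+1}}\big). \]
The length $\ell_{m+1}$ is independent of $S(m)$. By Lemma~\ref{lem:iid} and bounded convergence, the summands tend to $\lambda\,\E H(p)$.
\end{IEEEproof}

For single bits this recovers both expressions of \cite{EFSB}. With noise the capacity is $H_2(\delta_1/(\delta_0+\delta_1))$, and without noise $p$ has the beta law of the P\'olya urn.

\section{Conclusion}\label{sec:conc}

We showed that the capacity of every local P\'olya string model is determined by its limiting substring frequencies. For noisy tandem duplication this gives a formula for all noise parameters, with an optimal error bound and explicit low-noise asymptotics. We also extended the capacities of end and interspersed duplication to longer duplications. The rules differ sharply at low noise: as $\delta_0=\delta_1\to0$, end and interspersed duplication keep one bit per letter, whereas tandem duplication keeps only about $\delta_0\log(1/\delta_0)$.

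Several questions remain.
\begin{itemize}
\item We do not know whether $\ccap(\Stan_{\delta_0,\delta_1})$ has a closed form, even for $\delta_0=\delta_1=1$.
\item The exact order of $U_k-\ccap(S)$ is open for general $\delta_0+\delta_1\ge\frac12$. The difference vanishes when $\delta_0+\delta_1=1$, so the behavior in Theorem~\ref{th:rate} does not persist throughout.
\item For noiseless end or interspersed duplication of length greater than $1$, we have not identified the law of $p$ in Theorem~\ref{th:end}.
\item Our proofs need bounded mutation lengths, and length changes that do not depend on the letters being read. Rules with context-sensitive growth are not covered.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BenSch22} E.~Ben-Tolila and M.~Schwartz, ``On the reverse-complement string-duplication system,'' arXiv:2112.11811.
\bibitem{Bir62} J.~J. Birch, ``Approximations for the entropy for functions of Markov chains,'' \emph{Ann. Math. Statist.}, vol.~33, pp.~930--938, 1962.
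\bibitem{Chu67} K.~L. Chung, \emph{Markov Chains with Stationary Transition Probabilities}, 2nd ed. Springer, 1967.
\bibitem{Dev88} L.~Devroye, ``Applications of the theory of records in the study of random trees,'' \emph{Acta Informatica}, vol.~26, pp.~123--130, 1988.
\bibitem{Eli24} O.~Elishco, ``On the long-term behavior of $k$-tuples frequencies in mutation systems,'' arXiv:2401.04020.
\bibitem{EFSB} O.~Elishco, F.~Farnoud, M.~Schwartz, and J.~Bruck, ``The capacity of some P\'olya string models,'' arXiv:1808.06062. Published as ``The entropy rate of some P\'olya string models,'' \emph{IEEE Trans. Inform. Theory}, vol.~65, no.~12, 2019.
\bibitem{FarSchBru16} F.~Farnoud, M.~Schwartz, and J.~Bruck, ``The capacity of string-duplication systems,'' \emph{IEEE Trans. Inform. Theory}, vol.~62, no.~2, 2016.
\bibitem{GMRS} P.~Gohlke, A.~Mitchell, D.~Rust, and T.~Samuel, ``Measure theoretic entropy of random substitution subshifts,'' arXiv:2105.11224.
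\bibitem{Hol71} R.~Holley, ``Free energy in a Markovian model of a lattice spin system,'' \emph{Comm. Math. Phys.}, vol.~23, pp.~87--99, 1971.
\bibitem{HolLig16} A.~E. Holroyd and T.~M. Liggett, ``Finitely dependent coloring,'' \emph{Forum Math. Pi}, vol.~4, 2016.
\bibitem{KorEli26} L.~Koram and O.~Elishco, ``Central limit theorem for mutation systems,'' arXiv:2604.25445.
\bibitem{Lig85} T.~M. Liggett, \emph{Interacting Particle Systems}. Springer, 1985.
\bibitem{Lou} H.~Lou, F.~Farnoud, M.~Schwartz, and J.~Bruck, ``Evolution of $k$-mer frequencies and entropy in duplication and substitution mutation systems,'' arXiv:1812.02250.
\bibitem{MAL05} P.~W. Messer, P.~F. Arndt, and M.~L\"assig, ``A solvable sequence evolution model and genomic correlations,'' arXiv:q-bio/0501010.
\end{thebibliography}

\end{document}
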